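\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\gh}{g_{hyp}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dv}{div}

\title[A short proof of Lowe's area comparison]{A Short Proof of Lowe's Area Comparison for Hyperbolic 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a metric of scalar curvature at least $-6$ on a closed hyperbolic 3-manifold without infinitesimal conformally flat deformations. Lowe proved a sharp lower bound for the areas of nearly geodesic surfaces in such a metric, and showed that only the hyperbolic metric maximizes minimal surface entropy. We give a short proof of a strict area gap that implies both theorems. The argument still rests on Perelman's Ricci flow, but one energy estimate for $\Ric+2g$ replaces the nonlinear stability theory. No gauge fixing, analysis of surgery necks, volume comparison, or separate equality argument is needed.
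\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A closed totally geodesic surface $\Sigma$ in a hyperbolic 3-manifold has area $2\pi|\chi(\Sigma)|$. If the ambient metric is only known to have scalar curvature $R\geq -6$, the stability inequality bounds the area of a minimizer from below by one third of this number. Lowe \cite{Low21} recovered the missing factor of three for nearly geodesic surfaces, under a cohomological assumption on the manifold. The purpose of this paper is to prove his theorems more simply.

\subsection{}
Throughout, $(M,\gh)=\mathbb{H}^3/\Gamma$ is a closed oriented hyperbolic 3-manifold, with $\Gamma\subset SO(3,1)$. We call $M$ \emph{infinitesimally rigid} if
\[
H^1(\Gamma,\mathfrak{so}(4,1))=0,
\]
where $\Gamma\subset SO(4,1)$ acts by the adjoint representation. This says that $M$ has no infinitesimal conformally flat deformations. Infinitely many examples are given in \cite{Kap94}.

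A \emph{surface} will mean a $\pi_1$-injective immersion into $M$ of a closed connected surface $\Sigma$ with $\chi(\Sigma)<0$. We write $\cA_\Sigma(g)$ for the infimum of the $g$-areas of immersions homotopic to it. A surface is \emph{almost Fuchsian} if it is minimal for $\gh$ and its principal curvatures lie in $(-1,1)$. In that case $\epsilon_\Sigma$ denotes the mean value over $\Sigma$ of $|A|^2$, the squared norm of the second fundamental form.

\begin{thm}[Lowe]\label{area}
Let $M$ be infinitesimally rigid and let $R_g\geq-6$. Given $\delta>0$, there is $\epsilon=\epsilon(g,\delta)>0$ such that
\[
\cA_\Sigma(g)\geq(1-\delta)\,\cA_\Sigma(\gh)
\]
for all almost Fuchsian surfaces with $\epsilon_\Sigma<\epsilon$.
\end{thm}

\subsection{}
Let $S_\epsilon(M)$ be the set of conjugacy classes of closed surface subgroups of $\Gamma$ whose limit set is a $(1+\epsilon)$-quasicircle. We view its elements as homotopy classes of surfaces, and let $N_{g,\epsilon}(L)$ be the number of them with $\cA_\Sigma(g)\leq4\pi(L-1)$. The \emph{minimal surface entropy} of Calegari--Marques--Neves is
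\[
E(g)=\lim_{\epsilon\to0}\liminf_{L\to\infty}\frac{\log N_{g,\epsilon}(L)}{L\log L}.
\]
They proved that $E(\gh)=2$ \cite{CMN22}.

\begin{thm}[Lowe]\label{entropy}
Let $M$ be infinitesimally rigid and let $R_g\geq-6$. Then $E(g)\leq E(\gh)$, and equality holds exactly when $g$ is isometric to $\gh$.
\end{thm}

\subsection{}
Both theorems follow in a few lines from one statement about the ratio
\[
a_\Sigma(g)=\frac{\cA_\Sigma(g)}{2\pi|\chi(\Sigma)|}.
\]
It also shows that Theorem \ref{area} holds with $\delta=0$.

\begin{thm}\label{gap}
Let $M$ be infinitesimally rigid, and let $g$ be a metric with $R_g\geq-6$ that is not isometric to $\gh$. There is $\eta>0$ such that, for every orientable surface $\Sigma$,
\[
a_\Sigma(\gh)\geq1-\eta\quad\Longrightarrow\quad a_\Sigma(g)\geq1+\eta.
\]
\end{thm}

We run the normalized Ricci flow $\partial_tg=-2Z$, where $Z=\Ric+2g$. Along it $e^t(a_\Sigma-1)$ is nonincreasing, and it drops by a definite amount at the start. It therefore suffices to show that the velocity $Z$ decays faster than $e^{-t}$. Unlike the difference $g(t)-\gh$, the tensor $Z$ satisfies a heat equation without any choice of gauge. Its decay rate can be read off by differentiating $\int|Z|^2$.

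\subsection{}
The plan of playing the factor $e^t$ against the convergence rate of the flow is Lowe's. So is the observation that infinitesimal rigidity improves this rate by excluding trace-free Codazzi tensors. Like him, we take as known the existence of least area surfaces and Perelman's theorem that the flow converges, with no rate asserted.

The proof in \cite{Low21} has four further ingredients, and we need none of them.
\begin{enumerate}
\item The rate is taken there from the nonlinear stability theorem of Knopf--Young \cite{KY09}, which depends on the DeTurck gauge and maximal regularity theory. Here the required decay is proved directly, in Lemma \ref{decay}.
\item Minimizers are kept out of the surgery necks there by the monotonicity formula and a cut-and-paste argument. Here their position is irrelevant, because surgery does not increase the metric.
\item The volume comparison theorem for $R\geq-6$ is used there in passing between normalizations of the flow. We use only one normalization.
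\item The equality case for entropy is treated there by a second flow argument. Here it is contained in Theorem \ref{gap}.
\end{enumerate}

The tools that allow this are not new. Convergence of Ricci flow through $L^2$ decay of the trace-free Ricci tensor goes back to Ye \cite{Ye93}, and the use of interpolation to Hamilton \cite{Ham82}. The computation of the derivative of least area is also Hamilton's \cite{Ham99}. That surgery can only help in such an estimate is a feature of the finite extinction arguments of \cite{Per03b} and \cite{BBB10}. Lemma \ref{spec} combines Koiso's formula \cite{Koi78}, as applied in \cite{KY09}, with the easy direction of Lafontaine's correspondence between Codazzi tensors and cohomology \cite{Laf83}. We prove both.

\subsection{}
Lowe--Neves \cite{LN21} proved the analogue of Theorem \ref{entropy} on every closed hyperbolic 3-manifold, for an entropy that counts only equidistributed surfaces. They also outline an example showing that for $E$ itself the assumption on $M$ cannot just be omitted. Jiang--Vargas Pallete \cite{JVP25} obtained versions of these results for manifolds with cusps, and they already use the form of surgery adopted below. Both papers obtain their convergence rates from the stability theory of the Ricci--DeTurck flow.

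\section{Proof of Theorems \ref{gap} and \ref{area}}

\subsection{Standard Results}
Comparing area elements gives
\begin{equation}\label{mono}
g\leq c\,g'\quad\Longrightarrow\quad a_\Sigma(g)\leq c\,a_\Sigma(g').
\end{equation}
By Mostow rigidity, every metric of curvature $-1$ on $M$ is isometric to $\gh$, and every diffeomorphism $\phi$ of $M$ is homotopic to an isometry of $\gh$. The second fact gives
\begin{equation}\label{mostow}
a_\Sigma(\phi^*\gh)=a_{\phi(\Sigma)}(\gh)=a_\Sigma(\gh).
\end{equation}
For orientable $\Sigma$ and any metric $g$, the infimum $\cA_\Sigma(g)$ is attained by a smooth minimal immersion (\cite{SY79}, \cite{SU82}; see \cite[\S1]{FHS83} for the absence of branch points).

We use Perelman's theorem \cite{Per03a} in the version called \emph{Ricci flow with bubbling-off} \cite{BBB10}, in which surgery changes the metric but not the manifold.

\begin{thm}[{\cite[Theorem 1.2]{BBM15}}]\label{flow}
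Every metric $g$ on $M$ is the initial value of a family of metrics $g(t)$, $t\geq0$, with the following properties.
\begin{enumerate}
\item[(i)] Apart from finitely many positive surgery times, $g(t)$ is a smooth solution of
\[
\partial_tg=-2Z,\qquad Z=\Ric+2g.
\]
\item[(ii)] At a surgery time the family has smooth one-sided limits $g_-=g(t)$ and $g_+$. These metrics satisfy
\[
g_+\leq g_-,\qquad \min R_{g_+}\geq\min R_{g_-}.
\]
\item[(iii)] There are diffeomorphisms $\phi_t$ such that $\phi_t^*g(t)\to\gh$ in $C^\infty$ as $t\to\infty$.
\end{enumerate}
\end{thm}

The inequalities in (ii) are part of the definition of a flow with bubbling-off. The reference is phrased in terms of the unnormalized flow $G$, and we have set $g(t)=e^{-4t}G\big((e^{4t}-1)/4\big)$.

Put $\sigma=\tr Z=R+6$. Hamilton's evolution equations for $R$ and $\Ric$ \cite{Ham82} become
\begin{align}
\partial_t\sigma&=\Delta\sigma-4\sigma+2|Z|^2,\label{sigma}\\
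\partial_tZ_{ij}&=\Delta Z_{ij}+2R_{ikjl}Z_{kl}-R_{ik}Z_{kj}-R_{jk}Z_{ki}-4Z_{ij}.\label{Zfull}
\end{align}
Here indices refer to an orthonormal frame, and $R_{ij}=R_{ikjk}$.

\subsection{Least Area along the Flow}

\begin{lem}\label{drop}
Suppose that $R_g\geq-6$ and that $g$ is not isometric to $\gh$. There are $c,\tau>0$ such that, for all orientable surfaces $\Sigma$ and all $t\geq\tau$,
\[
a_\Sigma(g)-1\ \geq\ c\,a_\Sigma(\gh)+e^t\big(a_\Sigma(g(t))-1\big).
\]
\end{lem}

\begin{proof}
Let $m(t)=\min_M\sigma(\cdot,t)$. By \eqref{sigma}, the maximum principle and (ii), $m(t)\geq0$ for all $t$. Fix $\tau>0$ before the first surgery. Then $m>0$ on $(0,\tau]$. Otherwise the strong maximum principle would give $\sigma\equiv0$ on an initial time interval. By \eqref{sigma} we would have $Z\equiv0$ there, and $g$ would have curvature $-1$.

Write $a(t)=a_\Sigma(g(t))$. At a time $t$ that is not a surgery time, choose a least area immersion of $\Sigma$ for $g(t)$, and let $K$ be its Gauss curvature. By the Gauss equation, the trace of $Z$ on its tangent planes is
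\[
\tr_\Sigma Z=\tfrac12R+K+\tfrac12|A|^2+4\ \geq\ 1+\tfrac12m+K.
\]
The area of this fixed immersion has time derivative $-\int_\Sigma\tr_\Sigma Z$. It bounds the least area from above at all times, with equality at time $t$. So by Gauss--Bonnet the upper right Dini derivative of $a$ satisfies
\[
D^+a\leq1-a-\tfrac12ma.
\]
By \eqref{mono} and (ii), $a$ is continuous between surgeries and can only jump down at a surgery. It follows that
\[
e^t\big(a(t)-1\big)+\frac12\int_0^tm(s)a(s)\,ds
\]
is nonincreasing on $[0,\infty)$. Choose $\kappa>0$ with $g(s)\geq\kappa\gh$ for $s\in[0,\tau]$. Then $a(s)\geq\kappa\,a_\Sigma(\gh)$ on this interval, and the lemma holds with $c=\frac\kappa2\int_0^\tau m$.
\end{proof}

\subsection{The Spectral Gap}
For a symmetric 2-tensor $h$, set
\[
Q_g(h)=\int_M\big(|\nabla h|^2-2|h|^2+2(\tr h)^2\big)\,dV_g,
\]
with everything computed in the metric $g$. The cohomological hypothesis enters only through the next lemma.

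\begin{lem}\label{spec}
If $M$ is infinitesimally rigid, there is $\mu>1$ such that $Q_{g'}(h)\geq\mu\|h\|^2_{L^2(g')}$ for all $h$ and all metrics $g'$ sufficiently $C^1$-close to $\gh$.
\end{lem}

\begin{proof}
First take $g'=\gh$, and let $(d^\nabla h)_{ijk}=\nabla_ih_{jk}-\nabla_jh_{ik}$. We have
\begin{align*}
|\nabla h|^2&=\tfrac12|d^\nabla h|^2+\nabla_ih_{jk}\nabla_jh_{ik},\\
\nabla_i\nabla_jh_{ik}&=\nabla_j\nabla_ih_{ik}-3h_{jk}+(\tr h)\delta_{jk},
\end{align*}
the second line being the Ricci identity in curvature $-1$. Integration by parts gives Koiso's formula
\[
Q_{\gh}(h)=\int_M|h|^2+\tfrac12|d^\nabla h|^2+|\dv h|^2+(\tr h)^2.
\]
The minimum $\mu_0$ of $Q_{\gh}$ on the unit sphere of $L^2$ is the lowest eigenvalue of a Laplace-type operator, so it is attained by a smooth $h$. Thus $\mu_0>1$ unless $d^\nabla h$, $\dv h$ and $\tr h$ all vanish. Suppose they do.

Lift $h$ to the hyperboloid $\mathbb H^3\subset\mathbb R^{3,1}$, with position vector $x$. The flat connection of $\mathbb R^{3,1}$ is given on tangent fields by $D_XY=\nabla_XY+\langle X,Y\rangle x$. Regard $h$ as a self-adjoint endomorphism of $T\mathbb H^3$, and hence as an $\mathbb R^{3,1}$-valued 1-form. This form is closed, since
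\[
dh(X,Y)=(\nabla_Xh)Y-(\nabla_Yh)X+\big(\langle X,hY\rangle-\langle Y,hX\rangle\big)x=0.
\]
So $h=dF$ for some $F\colon\mathbb H^3\to\mathbb R^{3,1}$. As $h$ is equivariant, $F\circ\gamma-\gamma F$ is a constant vector for each $\gamma\in\Gamma$, and these vectors form a cocycle. Now $\mathfrak{so}(4,1)=\mathfrak{so}(3,1)\oplus\mathbb R^{3,1}$ as $\Gamma$-modules, so $H^1(\Gamma,\mathbb R^{3,1})=0$. After adding a constant vector we may therefore assume that $F$ is equivariant.

Write $F=V+ux$ with $V$ tangent to $\mathbb H^3$. Then $V$ and $u$ descend to $M$, and the tangential part of $h=dF$ reads $h=\nabla V+u\,\mathrm{Id}$. Hence
\[
1=\int_M|h|^2=\int_M-\langle\dv h,V\rangle+u\tr h=0.
\]
This contradiction proves that $\mu_0>1$.

Finally, $\|h\|_{H^1}^2\leq Q_{\gh}(h)+3\|h\|_{L^2}^2\leq4Q_{\gh}(h)$. As $g'\to\gh$ in $C^1$, the coefficients of $Q_{g'}$ converge uniformly, and so
\[
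Q_{g'}(h)\geq(1-o(1))\,Q_{\gh}(h)\geq(\mu_0-o(1))\,\|h\|^2_{L^2(g')}
\]
uniformly in $h$. Any $\mu\in(1,\mu_0)$ will do.
\end{proof}

\subsection{Decay of the Velocity}

\begin{lem}\label{decay}
If $M$ is infinitesimally rigid, there are $\lambda>1$ and $C$ such that $\sup_M|Z|_{g(t)}\leq Ce^{-\lambda t}$ for all large $t$.
\end{lem}

\begin{proof}
In dimension three the Ricci tensor determines the curvature tensor linearly. Thus $R_{ij}=-2\delta_{ij}+Z_{ij}$ gives $R_{ikjl}=\delta_{il}\delta_{kj}-\delta_{ij}\delta_{kl}+O(|Z|)$, and \eqref{Zfull} becomes
\[
\partial_tZ=\Delta Z+2Z-2(\tr Z)g+O(|Z|^2),
\]
with a universal implied constant. Pair this with $Z$ and integrate. The time derivatives of the metric and the volume form contribute only terms cubic in $Z$, so
\[
\frac12\frac d{dt}\|Z\|_{L^2}^2\leq-Q_{g(t)}(Z)+C\|Z\|_{C^0}\|Z\|_{L^2}^2,
\]
with norms taken in $g(t)$. Each term here is invariant under diffeomorphisms. By (iii), $\|Z\|_{C^0}\to0$ and Lemma \ref{spec} applies for large $t$. Fixing $\mu'\in(1,\mu)$, we obtain $\|Z\|_{L^2}\leq Ce^{-\mu't}$.

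By (iii) again, the tensors $h=\phi_t^*Z$ are bounded, for large $t$, in any given Sobolev space $H^k(M,\gh)$. Sobolev embedding and interpolation on $(M,\gh)$ give
\[
\|h\|_{C^0}\leq C\|h\|_{H^2}\leq C_k\|h\|_{L^2}^{1-2/k}\|h\|_{H^k}^{2/k}\leq C_k'e^{-\mu'(1-2/k)t}.
\]
Here we used that $\gh$ and $\phi_t^*g(t)$ are uniformly equivalent. Choose $k$ so large that $\lambda=\mu'(1-2/k)>1$.
\end{proof}

\subsection{Proof of Theorem \ref{gap}}
For a nonzero tangent vector $v$ we have $|\partial_t\log g(t)(v,v)|\leq2\sup|Z|$. By Lemma \ref{decay} there is a constant $B$ such that, for all large $t$ and all $t'>t$,
\[
g(t)\geq\exp(-Be^{-\lambda t})\,g(t').
\]
By (iii), $g(t')\geq(1-o(1))(\phi_{t'}^{-1})^*\gh$ as $t'\to\infty$. Write $b=a_\Sigma(\gh)$. Applying \eqref{mono} and \eqref{mostow} and letting $t'\to\infty$, we find
\[
a_\Sigma(g(t))\geq(1-Be^{-\lambda t})\,b.
\]
Lemma \ref{drop} now gives
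\[
a_\Sigma(g)-1\ \geq\ \big(c-Be^{(1-\lambda)t}\big)\,b-e^t(1-b).
\]
Neither the constants nor the range of $t$ depend on $\Sigma$. Since $\lambda>1$, we can fix a large $t$ with $Be^{(1-\lambda)t}\leq c/2$. Let
\[
\eta=\min\Big\{\frac12,\ \frac{c}{4(1+e^t)}\Big\}.
\]
If $b\geq1-\eta$, then $a_\Sigma(g)-1\geq c/4-e^t\eta\geq\eta$. \qed

\subsection{Proof of Theorem \ref{area}}
If $g$ is isometric to $\gh$, then $\cA_\Sigma(g)=\cA_\Sigma(\gh)$ by \eqref{mostow}. Otherwise take $\eta$ from Theorem \ref{gap}. We show that every almost Fuchsian surface with $\epsilon_\Sigma\leq2\eta$ satisfies
\begin{equation}\label{strict}
\cA_\Sigma(g)\geq(1+\eta)\Area_{\gh}(\Sigma)\geq(1+\eta)\,\cA_\Sigma(\gh).
\end{equation}
Only the first inequality needs proof. We may assume that $\Sigma$ is orientable, because passing to the orientation cover preserves $\epsilon_\Sigma$, doubles $\Area_{\gh}(\Sigma)$, and at most doubles $\cA_\Sigma(g)$.

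By Uhlenbeck \cite{Uhl83}, an almost Fuchsian surface is the only $\gh$-minimal surface in its homotopy class. Hence $\Area_{\gh}(\Sigma)=\cA_\Sigma(\gh)$. Its Gauss curvature is $-1-\frac12|A|^2$, so Gauss--Bonnet gives
\[
a_\Sigma(\gh)=\frac1{1+\epsilon_\Sigma/2}\in[1-\eta,1].
\]
By Theorem \ref{gap}, $a_\Sigma(g)\geq1+\eta\geq(1+\eta)\,a_\Sigma(\gh)$, which is \eqref{strict}. \qed

\section{Counting Surfaces}

It remains to deduce Theorem \ref{entropy}. If $g$ is isometric to $\gh$, then $E(g)=E(\gh)$ by \eqref{mostow}. Suppose it is not.

By Seppi's estimate \cite{Sep16}, for small $\epsilon$ each class in $S_\epsilon(M)$ contains a $\gh$-minimal surface with principal curvatures of absolute value at most $C\log(1+\epsilon)$, where $C$ is universal. So for small $\epsilon$, inequality \eqref{strict} holds for every class in $S_\epsilon(M)$. Therefore
\[
N_{g,\epsilon}(L)\leq N_{\gh,\epsilon}(L'),\qquad L'=1+\frac{L-1}{1+\eta}.
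\]
Since $L'\log L'/(L\log L)\to1/(1+\eta)$ and $E(\gh)=2$, we conclude that
\[
E(g)\leq\frac{2}{1+\eta}<E(\gh).
\]
This proves both the inequality and its equality case. \qed

\begin{thebibliography}{BBB+10}

\bibitem[BBB+10]{BBB10}
L.~Bessi\`eres, G.~Besson, M.~Boileau, S.~Maillot, and J.~Porti.
\newblock {\em Geometrisation of 3-manifolds}.
\newblock EMS Tracts in Mathematics 13, European Mathematical Society, 2010.

\bibitem[BBM15]{BBM15}
L.~Bessi\`eres, G.~Besson, and S.~Maillot.
\newblock Long time behaviour of Ricci flow on open 3-manifolds.
\newblock {\em Comment. Math. Helv.}, 90:377--405, 2015. Numbering as in arXiv:1211.4103.

\bibitem[CMN22]{CMN22}
D.~Calegari, F.~C. Marques, and A.~Neves.
\newblock Counting minimal surfaces in negatively curved 3-manifolds.
\newblock {\em Duke Math. J.}, 171:1615--1648, 2022.

\bibitem[FHS83]{FHS83}
M.~Freedman, J.~Hass, and P.~Scott.
\newblock Least area incompressible surfaces in 3-manifolds.
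\newblock {\em Invent. Math.}, 71:609--642, 1983.

\bibitem[Ham82]{Ham82}
R.~S. Hamilton.
\newblock Three-manifolds with positive Ricci curvature.
\newblock {\em J. Differential Geom.}, 17:255--306, 1982.

\bibitem[Ham99]{Ham99}
R.~S. Hamilton.
\newblock Non-singular solutions of the Ricci flow on three-manifolds.
\newblock {\em Comm. Anal. Geom.}, 7:695--729, 1999.

\bibitem[JVP25]{JVP25}
R.~Jiang and F.~Vargas Pallete.
\newblock Minimal surface entropy and applications of Ricci flow on finite-volume hyperbolic 3-manifolds.
\newblock arXiv:2509.00197, 2025.

\bibitem[Kap94]{Kap94}
M.~Kapovich.
\newblock Deformations of representations of discrete subgroups of $SO(3,1)$.
\newblock {\em Math. Ann.}, 299:341--354, 1994.

\bibitem[Koi78]{Koi78}
N.~Koiso.
\newblock Non-deformability of Einstein metrics.
\newblock {\em Osaka J. Math.}, 15:419--433, 1978.

\bibitem[KY09]{KY09}
D.~Knopf and A.~Young.
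\newblock Asymptotic stability of the cross curvature flow at a hyperbolic metric.
\newblock {\em Proc. Amer. Math. Soc.}, 137:699--709, 2009.

\bibitem[Laf83]{Laf83}
J.~Lafontaine.
\newblock Modules de structures conformes plates et cohomologie de groupes discrets.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 297:655--658, 1983.

\bibitem[LN21]{LN21}
B.~Lowe and A.~Neves.
\newblock Minimal surface entropy and average area ratio.
\newblock arXiv:2110.09451, 2021.

\bibitem[Low21]{Low21}
B.~Lowe.
\newblock Area, scalar curvature, and hyperbolic 3-manifolds.
\newblock arXiv:2102.03660, 2021.

\bibitem[Per03a]{Per03a}
G.~Perelman.
\newblock Ricci flow with surgery on three-manifolds.
\newblock arXiv:math/0303109, 2003.

\bibitem[Per03b]{Per03b}
G.~Perelman.
\newblock Finite extinction time for the solutions to the Ricci flow on certain three-manifolds.
\newblock arXiv:math/0307245, 2003.

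\bibitem[Sep16]{Sep16}
A.~Seppi.
\newblock Minimal discs in hyperbolic space bounded by a quasicircle at infinity.
\newblock {\em Comment. Math. Helv.}, 91:807--839, 2016.

\bibitem[SU82]{SU82}
J.~Sacks and K.~Uhlenbeck.
\newblock Minimal immersions of closed Riemann surfaces.
\newblock {\em Trans. Amer. Math. Soc.}, 271:639--652, 1982.

\bibitem[SY79]{SY79}
R.~Schoen and S.-T. Yau.
\newblock Existence of incompressible minimal surfaces and the topology of three-dimensional manifolds with nonnegative scalar curvature.
\newblock {\em Ann. of Math. (2)}, 110:127--142, 1979.

\bibitem[Uhl83]{Uhl83}
K.~Uhlenbeck.
\newblock Closed minimal surfaces in hyperbolic 3-manifolds.
\newblock In {\em Seminar on minimal submanifolds}, Ann. of Math. Stud. 103, pages 147--168. Princeton Univ. Press, 1983.

\bibitem[Ye93]{Ye93}
R.~Ye.
\newblock Ricci flow, Einstein metrics and space forms.
\newblock {\em Trans. Amer. Math. Soc.}, 338:871--896, 1993.

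\end{thebibliography}

\end{document}
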